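\documentclass[a4paper,reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{thmx}{Theorem}
\renewcommand{\thethmx}{\Alph{thmx}}
\theoremstyle{definition}
\newtheorem*{defi}{Definition}
\newtheorem*{rmk}{Remark}
\newtheorem*{conj}{Conjecture}

\newcommand{\C}{\mathbb{C}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\T}{\mathbb{T}}
\newcommand{\MA}{\mathcal{A}}
\newcommand{\MG}{\mathcal{G}}
\newcommand{\ii}{\textup{i}}
\newcommand{\id}{\textup{id}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\Ht}{\operatorname{ht}}
\numberwithin{equation}{section}

\begin{document}

\title[Parameters of periodic Herman rings]{On the range of parameters of cubic rational maps with periodic Herman rings}
\author{Claude}
\date{Autonomous unpublished manuscript}

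\begin{abstract}
Yang proved that an explicit cubic family contains a map with a $p$-cycle of Herman rings of a given Brjuno rotation number whenever a real parameter $a$ exceeds an unspecified constant $a_0$. He conjectured that one can take the optimal value $a_0=3$ for Diophantine, and even Herman, rotation numbers. We prove this for every rotation number of bounded type and all large periods. For every Herman number, the best $a_0$ tends to $3$ as the period grows. For all periods and all Brjuno numbers, we bound $a_0$ by the exponential of the Brjuno sum and allow $a$ to be complex.

The main step is to show that the Herman rings of cubic Blaschke products persist under non-symmetric perturbations whose size stays bounded below as the Blaschke product approaches a critical circle map.
\end{abstract}

\maketitle

\section{Introduction}

A \textit{Herman ring} of a rational map is a doubly connected periodic Fatou component. Its first return map is conformally conjugate to an irrational rotation. The classical examples come from
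\[
B_a(z)=z^2\frac{z-a}{1-az}.
\]
For real $a>3$, this map is an analytic diffeomorphism of the unit circle $\T$. By the theorem of Herman and Yoccoz \cite{Her79,Yoc02}, such a diffeomorphism is analytically linearizable if its rotation number is of \textit{Herman type}. Hence, for every such number $\theta$ and every $a>3$, some $e^{2\pi\ii t}B_a$ has a fixed Herman ring of rotation number $\theta$.

Let $p_n/q_n$ be the convergents of $\theta$ and put $Y(\theta)=\sum_{n\geq0}(\log q_{n+1})/q_n$. One calls $\theta$ a \textit{Brjuno number} if $Y(\theta)<\infty$, and of \textit{bounded type} if $q_{n+1}/q_n$ is bounded. The classes of bounded type, Diophantine, Herman and Brjuno numbers increase in this order.

Rings of higher period were first obtained by Shishikura \cite{Shi87}, by quasiconformal surgery. Answering a question of his, Yang \cite{Yan22} located them in the family
\begin{equation}\label{equ:f}
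f(z)=uB_a(z)+b.
\end{equation}
We say that $a\in\C\setminus\{0,\pm1\}$ is \textit{$(\theta,p)$-realized} if, for some $u,b\in\C\setminus\{0\}$, the map \eqref{equ:f} has a $p$-cycle of Herman rings of rotation number $\theta$ and a super-attracting $p$-cycle containing $0$. Put
\[
a_0(\theta,p)=\inf\{a_0\geq3:\text{ every real }a>a_0\text{ is }(\theta,p)\text{-realized}\}.
\]
The value $a=3$ is never realized, since the map then has only three critical points \cite{Yan17} (see also \cite{FSY26}). Theorem B of \cite{Yan22} states that $a_0(\theta,p)<\infty$ for every Brjuno number $\theta$ and every $p\geq2$. The proof gives no bound, and it is followed by this:

\begin{conj}[Yang]
$a_0(\theta,p)=3$ for all Diophantine, and even all Herman, numbers $\theta$.
\end{conj}

The theorem of Herman and Yoccoz does not apply here, because a ring of period $p\geq2$ contains no circle invariant under the return map \cite[Theorem A]{Yan22}. As far as we know, no case of the conjecture has been proved before. Our main result is the following.

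\begin{thmx}\label{thm:A}
\textup{(a)} If $\theta$ is of bounded type, then there exists $p_0=p_0(\theta)$ such that $a_0(\theta,p)=3$ for all $p\geq p_0$.

\textup{(b)} If $\theta$ is of Herman type, then $a_0(\theta,p)\to3$ as $p\to\infty$.
\end{thmx}

This does not settle the whole conjecture. The equality $a_0=3$ remains open for small periods and for rotation numbers of unbounded type, and our $p_0$ is not effective. The next result covers every period and every Brjuno number.

\begin{thmx}\label{thm:B}
There is an absolute constant $C$ such that, for every Brjuno number $\theta$ and every $p\geq2$, all complex $a$ with $|a|>Ce^{Y(\theta)}$ are $(\theta,p)$-realized. In particular, $a_0(\theta,p)\leq Ce^{Y(\theta)}$.
\end{thmx}

A more precise bound, in terms of two Siegel disks, is given in Proposition \ref{prop:16}. The conformal radius enters as in the work of Buff, Fagella, Geyer and Henriksen \cite{BFGH05} on period one.

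To prove Theorem \ref{thm:A}, we choose $u$ and $b$ so that the return map $f^{\circ p}$ is close to a multiple of $B_a$ (see \S\ref{sec:family}). We then apply the following result. Here $\D(z,r)$ is the disk with center $z$ and radius $r$, and $\D_r=\D(0,r)$.

\begin{thmx}\label{thm:C}
Let $\theta$ be of Herman type and let $3\leq a_1<a_2<\infty$. If $a_1=3$, assume that $\theta$ is of bounded type. Then there exists $\eta>0$ with the following property.

Let $a\in(a_1,a_2]$. Let $\chi_\Lambda(w)$ be holomorphic in $(\Lambda,w)$ for $\frac12<|\Lambda|<2$ and $|w|<40a_2$, with $\chi_\Lambda(0)=0$ and $|\chi_\Lambda-\id|\leq\eta$. Then there exist $\Lambda$, an annulus $\MA\subset\D_{40a_2}$ separating $0$ from $\infty$, and a conformal automorphism $F$ of $\MA$ of rotation number $\theta$, such that
\[
\chi_\Lambda\circ F=\Lambda B_a\quad\text{on }\MA.
\]
\end{thmx}

For $a_1>3$, this can also be deduced from Risler's local theorem \cite{Ris99} (see also \cite{GY22}). The new point is that $\eta$ does not tend to $0$ as $a\to3$, although the unperturbed ring shrinks to a circle.

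We compensate for the perturbation by stretching and twisting the ring. The estimates needed for this rest on two ideas of McMullen: dynamic inflexibility \cite{McM96}, and the presence of preimages of the critical point at all small scales \cite{McM98}. These ideas were applied to critical circle maps by de Faria and de Melo \cite{dFdM00}, and to Herman curves by Lim \cite{Lim23b}. In \S\ref{sec:critical} we prove a version for diffeomorphisms, valid on a finite range of scales. For other work on the passage from diffeomorphisms to critical maps, see \cite{GY23} and \cite{Lim23a}.

\section{Return maps of high period}\label{sec:family}

In the coordinate $x=z/a$, the map \eqref{equ:f} becomes
\begin{equation}\label{equ:fx}
f(x)=uQ_\varepsilon(x)+\beta,\quad\text{where }Q_\varepsilon(x)=\frac{x^2(1-x)}{x-\varepsilon},\quad \varepsilon=\frac1{a^2},\quad\beta=\frac ba.
\end{equation}
We allow $\varepsilon=0$, in which case $Q_0(x)=x(1-x)$. Herman rings will always be detected as follows.

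\begin{lem}\label{lem:detect}
Let $f$ be as in \eqref{equ:fx} with $\varepsilon\neq0,1$, and let $0$ have period $p$. Suppose that $f^{\circ p}$ is a conformal automorphism of rotation number $\theta$ of an annulus $\MA$ separating $0$ from $\infty$. Suppose also that no $f^{\circ j}(\MA)$ with $1\leq j<p$ separates $0$ from $\infty$. Then $\MA$ lies in a Herman ring of period $p$ and rotation number $\theta$.
\end{lem}

\begin{proof}
The annulus lies in a rotation domain $U$, which contains neither of the super-attracting points $0$ and $\infty$. So $U$ is a Herman ring and $\MA$ is essential in it. If $f^{\circ j}(U)=U$, then $f^{\circ j}(\MA)$ is also essential, and so it separates $0$ from $\infty$.
\end{proof}

\begin{lem}\label{lem:family}
Given $\rho,\eta>0$, the following holds for all large $p$ and all $\varepsilon\in[0,\frac19]$. For $\frac12<|\Lambda|<2$ there exist $u,\beta\in\C\setminus\{0\}$ and a holomorphic map $\chi_\Lambda:\D_\rho\to\C$, all depending holomorphically on $\Lambda$, such that:
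\begin{enumerate}
\item[(a)] $\chi_\Lambda(0)=0$ and $|\chi_\Lambda-\id|\leq\eta$;
\item[(b)] if $\chi_\Lambda(w)=\Lambda Q_\varepsilon(x)$, then $f^{\circ p}(x)=w$, and $f^{\circ j}(x)/\beta\in\D(1,\frac35)\cup\D(-1,\frac35)$ for $1\leq j<p$.
\end{enumerate}
In particular, $0$ has period $p$.
\end{lem}

\begin{proof}
Put $\xi=x/\beta$ and $\gamma=u\beta$. In this coordinate $f$ reads
\[
\xi\mapsto 1+\frac{u\xi-\gamma\xi^2}{1-\varepsilon u/(\gamma\xi)},
\]
which is $1-2\xi^2$ when $(u,\gamma)=(0,2)$. The two inverse branches of $1-2\xi^2$ are univalent near the closure of $D=\D(-1,\frac32)$ and map $D$ into $\D(\pm1,\frac12)$. For $(u,\gamma)$ near $(0,2)$ they continue to univalent branches $L_\pm:D\to\D(\pm1,\frac35)$.

The map $L_-$ has an attracting fixed point $\xi_*$ with multiplier $\kappa$, and $\kappa=\frac14$ at $(0,2)$. The maps $\kappa^{-n}(L_-^{\circ n}-\xi_*)$ converge to the univalent Koenigs function, uniformly in the parameters.

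Let $\Psi=L_+\circ L_-^{\circ(p-2)}$, so that $\Psi(0)=L_+(\xi_*)+O(3^{-p})$. When $u=0$ we have $L_+(\xi_*)=(1+\sqrt{1+4\gamma})/(2\gamma)$, which equals $1$ at $\gamma=2$ with derivative $-\frac13$. By Rouch\'e's theorem, for $|u|<3^{-p}$ the equation $\Psi(0)=1$ has a unique solution $\gamma(u)$ near $2$. It is holomorphic in $u$, and $\gamma(u)=2+O(3^{-p})$. For this solution $\kappa=\frac14+O(3^{-p})$. Hence $4^p\Psi'(0)$ converges uniformly to a constant $k\neq0$. Define
\[
u=k4^{-p}\Lambda,\qquad\beta=\frac{\gamma(u)}u,\qquad\chi_\Lambda(w)=\frac{\Lambda\beta}{u}\big(\Psi(w/\beta)-1\big).
\]
Then $\chi_\Lambda$ is univalent for $|w|<|\beta|/2$, while $\beta\to\infty$ and $\chi_\Lambda'(0)\to1$ as $p\to\infty$. Koebe's theorem gives (a). The equation in (b) says that $f(x)/\beta=\Psi(w/\beta)$, and (b) follows.
\end{proof}

\section{The range of parameters: all periods}

Fix a Brjuno number $\theta$ and put $m=e^{2\pi\ii\theta}$. Let $P(x)=ux(1-x)+\beta$ be a quadratic polynomial for which $0$ has period $p\geq2$ and multiplier $m$. Denote by $r_P$ the conformal radius at $0$ of its Siegel disk $\Delta\ni0$. Denote by $r_\theta$ the same quantity for $mx(1-x)$.

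\begin{prop}\label{prop:16}
Every complex $a\neq\pm1$ with $|a|^2>16/(r_Pr_\theta)$ is $(\theta,p)$-realized.
\end{prop}

\subsection{Surgery with a small hole}
The next lemma is Shishikura's surgery \cite{Shi87}, in the form used in \cite[\S3.2]{Yan22}, with control of the modulus.

\begin{lem}\label{lem:surgery}
For small $\varepsilon>0$ there is a map $f=u'Q_{\varepsilon'}+\beta'$ with an annulus $\MA$ as in Lemma \ref{lem:detect}, such that $\MA$ separates $\{0,\varepsilon'\}$ from $\{1,\infty\}$ and
\[
2\pi\operatorname{mod}(\MA)=\log(r_Pr_\theta/\varepsilon).
\]
Moreover, $|\varepsilon'|/\varepsilon\to1$ as $\varepsilon\to0$.
\end{lem}

\begin{proof}
Let $x_j=P^{\circ j}(0)$, and let $L_j$ be the affine map tangent to $P$ at $x_j$. Then $L_{p-1}\circ\cdots\circ L_0(x)=mx$. Let $\alpha:\D_{r_P}\to\Delta$ be the linearizing map with $\alpha'(0)=1$.

Put $q(x)=x^2/(x-\varepsilon)$. In the coordinate $w=\varepsilon/x$, the map $mq$ becomes $m^{-1}w(1-w)$. So $mq$ has a Siegel disk at $\infty$, parameterized by a map $\alpha_\varepsilon$ on $\{|\zeta|>\varepsilon/r_\theta\}$ with
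\[
mq(\alpha_\varepsilon(\zeta))=\alpha_\varepsilon(m\zeta)\quad\text{and}\quad\alpha_\varepsilon(\zeta)=\zeta\big(1+O(\varepsilon/\zeta)\big).
\]
For $0\leq j<p$, consider the outer map $P^{\circ j}\circ\alpha$ and the inner map $L_{j-1}\circ\cdots\circ L_0\circ q\circ\alpha_\varepsilon$. For $j=0$, the inner map is understood to be $\alpha_\varepsilon$. For $|\zeta|\asymp\sqrt\varepsilon$, both maps have the form
\[
x_j+(P^{\circ j})'(0)\,\zeta\big(1+O(\sqrt\varepsilon)\big).
\]
Interpolating with a cut-off function, we get a $(1+O(\sqrt\varepsilon))$-quasiconformal embedding $\Gamma_j$ of $S=\{\sqrt\varepsilon\leq|\zeta|\leq2\sqrt\varepsilon\}$. It agrees with the outer map on the outer boundary and with the inner map on the inner boundary. The map $\Gamma_p(\zeta):=\Gamma_0(m\zeta)$ has the corresponding boundary values for $j=p$. Define
\[
\widehat f=\begin{cases}
\Gamma_{j+1}\circ\Gamma_j^{-1}&\text{on }\Gamma_j(S),\quad 0\leq j<p,\\
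L_0\circ q&\text{on the disk enclosed by }\Gamma_0(S),\\
L_j&\text{on the disk enclosed by }\Gamma_j(S),\quad1\leq j<p,\\
P&\text{elsewhere.}
\end{cases}
\]
This map is quasiregular, and it is holomorphic outside the annuli $\Gamma_j(S)$, which it permutes. Push the standard structure forward by the maps $\Gamma_j$, pull it back by $\widehat f$, and keep the standard structure elsewhere. The result is invariant and has dilatation $K=1+O(\sqrt\varepsilon)$. Let $H$ integrate it and fix $0$, $1$ and $\infty$.

The rational map $f=H\circ\widehat f\circ H^{-1}$ has a double pole at $\infty$ and a simple pole at $\varepsilon'=H(\varepsilon)$. The preimages of $f(0)$ are $0$, counted twice, and $1$. So $f$ has the required form, and $0$ has period $p$. The standard distortion estimate gives
\[
\log|\varepsilon'/\varepsilon|=O\big((K-1)\log(1/\varepsilon)\big)+o(1)\to0.
\]

The maps $\alpha_\varepsilon$, $\Gamma_0$ and $\alpha$ glue to an embedding of $\{\varepsilon/r_\theta<|\zeta|<r_P\}$ which conjugates $\zeta\mapsto m\zeta$ to $\widehat f^{\circ p}$. Its composition with $H$ is conformal. Let $\MA$ be the image. The points $\varepsilon$ and $1$ are the second preimages of $\infty$ under $mq$ and of $P(0)$ under $P$, so they lie outside the respective Siegel disks. This gives the separation property. Finally, $f^{\circ j}(\MA)\subset H(P^{\circ j}(\Delta))$, and for $1\leq j<p$ this disk avoids $0$ and $\infty$.
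\end{proof}

\subsection{Deformations of the ring}\label{subsec:deform}
For $\operatorname{Re}K>0$, the map $\zeta\mapsto\zeta|\zeta|^{K-1}$ commutes with rotations. Its Beltrami coefficient is $\frac{K-1}{K+1}\,\zeta/\overline\zeta$. For real $K$, it multiplies the moduli of centered round annuli by $K$.

\begin{proof}[Proof of Proposition \ref{prop:16}]
The argument is that of Hurwitz's classical $1/16$-theorem. Take $f$ and $\MA$ from Lemma \ref{lem:surgery}. Transfer the above Beltrami coefficient to $\MA$, spread it over the grand orbit, and integrate it by a map $H_K$ fixing $0$, $1$ and $\infty$. Then $H_K\circ f\circ H_K^{-1}$ has the form \eqref{equ:fx} and satisfies the hypotheses of Lemma \ref{lem:detect}. Its pole $\varepsilon(K)=H_K(\varepsilon')$ is holomorphic in $K$ and never vanishes.

By Teichm\"uller's theorem \cite{Ahl10}, an annulus separating $\{0,w\}$ from $\{1,\infty\}$ has modulus at most $\frac1{2\pi}\log(16+16/|w|)$. Hence, as $K\to+\infty$,
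\begin{equation}\label{equ:Teich}
\log(1/|\varepsilon(K)|)\geq K\log(r_Pr_\theta/\varepsilon)-O(1).
\end{equation}
For $w\neq0,1$, let $\Ht(w)$ be the maximum of $\pi\operatorname{Im}\tau$ over the preimages $\tau$ of $w$ under the modular covering $\lambda(\tau)=16e^{\pi\ii\tau}+\cdots$. Then $\log\Ht$ is $1$-Lipschitz for the hyperbolic metric of $\C\setminus\{0,1\}$, and $\Ht(w)=\log(16/|w|)+o(1)$ as $w\to0$.

Suppose that $a$ is not realized. Then $a^2\varepsilon(K)$ omits $0$ and $1$. By the Schwarz lemma, $\Ht(a^2\varepsilon(K))\leq K\Ht(a^2\varepsilon')$ for real $K\geq1$. Divide by $K$ and let $K\to\infty$. By \eqref{equ:Teich},
\[
\log\frac{r_Pr_\theta}{\varepsilon}\leq\Ht(a^2\varepsilon')=\log\frac{16}{|a|^2\varepsilon}+o(1)\quad\text{as }\varepsilon\to0.
\]
Therefore $|a|^2\leq16/(r_Pr_\theta)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:B}]
By Yoccoz's theorem \cite{Yoc95}, a map that is univalent on $\D_\rho$ and fixes $0$ with multiplier $m$ has a Siegel disk of conformal radius at least $c\rho e^{-Y(\theta)}$, where $c>0$ is absolute. This applies to $mx(1-x)$ with $\rho=\frac12$. It remains to choose $P$ so that $P^{\circ p}$ is univalent on a disk $\D_\rho$ with $\rho$ independent of $\theta$ and $p$.

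For $p$ larger than an absolute constant, apply Lemma \ref{lem:family} with $\varepsilon=0$, $\rho=2$ and $\eta=\frac1{10}$. By Rouch\'e's theorem, some $\Lambda$ satisfies $\Lambda=m\chi_\Lambda'(0)$. Then $P^{\circ p}(x)=\chi_\Lambda^{-1}(\Lambda x(1-x))$ has multiplier $m$ at $0$ and is univalent on $\D_{1/4}$.

For each of the remaining periods, take a polynomial $z^2+c$ with a $p$-cycle $\{z_j\}$ of multiplier $m$. Since $|z_j|\leq2$ and $\prod|2z_j|=1$, the distance from the cycle to the critical point is bounded below in terms of $p$. So the $p$-th iterate is univalent on a disk about $z_0$ whose radius depends only on $p$. The coordinate $x=(z_0-z)/(2z_0)$ gives the required $P$.
\end{proof}

\section{Persistence of the Herman rings}\label{sec:persist}

\subsection{Two kinds of deformations}
Let $\theta$ be of Herman type and let $a>3$. Write $g=g_a=e^{2\pi\ii t}B_a$, where $t$ is the unique value (mod $1$) for which $g|_\T$ has rotation number $\theta$. Let $A\supset\T$ be the Herman ring of $g$, with linearizing map
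\[
\Phi:A\to\{\zeta:|\log|\zeta||<y\},\qquad y=y(a).
\]
The critical points of $g$ other than $0$ and $\infty$ are $c^-<1<c^+$, with $c^+c^-=1$. Their distance $X=X(a)=c^+-c^-$ satisfies
\begin{equation}\label{equ:X}
4X(a)^2=a^2-10+9/a^2.
\end{equation}

Assume now that $a\leq a_2$. Put $R=10a_2$ and $E=\{|z|>R\}$. Then $|g(z)|\geq5|z|$ on $\overline E$. Let $\tau\in\D_1$, and let $\nu_0$ be a Beltrami form supported in $\{2R\leq|z|\leq3R\}$ with $\|\nu_0\|_\infty<1$. Define a Beltrami form $\nu$ as follows:
\begin{itemize}
\item On $A$, let $\nu$ be the pull-back of $\tau\zeta/\overline\zeta$ by $\Phi$, and extend it invariantly to the grand orbit of $A$.
\item At points which first enter $E$ at time $n\geq0$, let $\nu=(g^{\circ n})^*\nu_0$.
\item Elsewhere, let $\nu=0$.
\end{itemize}
Then $g^*\nu=\nu$ off $E$, and $g^*\nu=0$ on $E$.

Let $h$ integrate $g^*\nu$, normalized to fix $0$ and $\infty$ and to satisfy $h(a)h(1/a)=1$. We choose the sign so that $h$ depends holomorphically on $(\tau,\nu_0)$ and is the identity at $(0,0)$. Let $\widehat h$ integrate $\nu$, with $\widehat h(0)=0$ and $\widehat h/h\to1$ at $\infty$. The map $\widehat h\circ g\circ h^{-1}$ is rational. Looking at its zeros and poles, we find
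\begin{equation}\label{equ:lift}
\widehat h\circ g=\Lambda'B_{a'}\circ h,\qquad a'=h(a),\qquad\Lambda'=e^{2\pi\ii t}\,\frac{a'}{a}\lim_{z\to\infty}\frac z{h(z)}.
\end{equation}
The critical points of $B_{a'}$ in $\C\setminus\{0\}$ are $h(c^\pm)$. Consider the holomorphic function
\[
\MG_a(\tau,\nu_0)=\frac{h(c^+)-h(c^-)}{c^+-c^-}.
\]
By \eqref{equ:X}, if $\MG_a=1$ and $|a'-a|<1$, then $a'=a$.

Suppose that $\nu_0=0$ and $\tau=\frac{K-1}{K+1}$ with $K>0$. Then $\nu$ is invariant and symmetric about $\T$, so $h=\widehat h$ conjugates $g_a$ to $g_{a'}$ for some real $a'>3$. By \S\ref{subsec:deform},
\begin{equation}\label{equ:real}
y(a')=Ky(a)\quad\text{and}\quad\MG_a(\tau,0)=X(a')/X(a).
\end{equation}

\begin{prop}\label{prop:key}
Let $a_n\in(3,a_2]$ converge to $a_*$. If $a_*=3$, assume that $\theta$ is of bounded type. Then:
\begin{enumerate}
\item[(a)] for each $k<1$, the functions $\MG_{a_n}$ are uniformly bounded on the set where $|\tau|\leq k$ and $\|\nu_0\|_\infty\leq k$;
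\item[(b)] no subsequence of $\MG_{a_n}(\cdot,0)$ converges to a constant on $\D_1$.
\end{enumerate}
\end{prop}

\begin{proof}[Proof in the case $a_*>3$]
Since $X(a_n)$ is bounded below, (a) follows from the compactness of normalized quasiconformal maps.

For $a=a_*$, the map $K\mapsto a'$ in \eqref{equ:real} is continuous and injective. Its image is therefore a neighborhood of $a_*$, on which $y$ is continuous. Now take $a=a_n$ and $K=2$. If $\MG_{a_n}(\frac13,0)\to1$ along a subsequence, then $a_n'\to a_*$, while $y(a_n')=2y(a_n)$. This is impossible. Since $\MG_{a_n}(0,0)=1$, (b) follows.
\end{proof}

The case $a_*=3$ occupies \S\ref{sec:critical}.

\subsection{Proofs of the main results}

\begin{proof}[Proof of Theorem \ref{thm:C} assuming Proposition \ref{prop:key}]
Suppose that the statement fails for $a=a_n\to a_*$ and for families $\chi_\Lambda$ with $\eta=\eta_n\to0$. We omit the index $n$ where possible. Let $\mathcal U$ be the set of pairs $(\psi,\Lambda)$ such that $\psi$ is holomorphic on $E$ and
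\begin{equation}\label{equ:U}
\sup_E|\psi(z)/z-1|<\tfrac1{10},\qquad|\Lambda-e^{2\pi\ii t}|<\tfrac1{10}.
\end{equation}
This is a ball in a Banach space. Fix a smooth function $\omega$ equal to $1$ for $|z|\leq2R$ and to $0$ for $|z|\geq3R$. For $(\psi,\Lambda)\in\mathcal U$, put
\[
k=\psi+\omega\cdot(\chi_\Lambda\circ\psi-\psi)\quad\text{on }E.
\]
By Cauchy's estimate, $|\psi'|\geq\frac12$ for $2R\leq|z|\leq3R$. So $\nu_0:=\overline\partial k/\partial k$, taken to be $0$ off this annulus, has norm $O(\eta)$ and depends holomorphically on $(\psi,\Lambda)$. With $h$ and $\Lambda'$ as in \eqref{equ:lift}, define
\[
\mathcal T_\tau(\psi,\Lambda)=(h|_E,\Lambda').
\]

There exists $\tau_1>0$ such that, for $|\tau|<\tau_1$ and large $n$, we have $|a'-a|<1$ and the image of $\mathcal T_\tau$ satisfies \eqref{equ:U} with $\frac1{20}$ in place of $\frac1{10}$. Indeed, $h$ is close to the identity when its Beltrami form is small. By the theorem of Earle and Hamilton \cite{EH70}, a holomorphic map of a ball into a smaller concentric ball has a unique fixed point, which attracts all orbits. As a limit of iterates, the fixed point of $\mathcal T_\tau$ is holomorphic in $\tau$. Let $\nu_0(\tau)$ be the corresponding form.

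At the fixed point we have $\psi=h|_E$. So we may extend $k$ to $\C$ by putting $k=\chi_\Lambda\circ h$ off $E$, and then $\overline\partial k=\nu\,\partial k$ almost everywhere. Thus $k\circ\widehat h^{-1}$ is entire, fixes $0$, and is asymptotic to $z$ at $\infty$. Hence $k=\widehat h$. Since $A\subset\D_R$, equation \eqref{equ:lift} gives
\begin{equation}\label{equ:conj}
\chi_\Lambda\circ h\circ g=\Lambda B_{a'}\circ h\quad\text{on }A.
\end{equation}

By Proposition \ref{prop:key}, a subsequence of $\MG_{a_n}(\cdot,0)$ converges to a non-constant function with value $1$ at $0$. By part (a) of that proposition and the Schwarz lemma, the holomorphic functions $\tau\mapsto\MG_{a_n}(\tau,\nu_0(\tau))$ have the same limit on $|\tau|<\tau_1$. By Hurwitz's theorem, they take the value $1$ for large $n$. For such a $\tau$ we have $a'=a$. By \eqref{equ:conj}, the annulus $\MA=h(A)$ and the map $F=h\circ g\circ h^{-1}$ then satisfy the conclusion of the theorem. This is a contradiction.
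\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:A}]
Take $a_1=3$ in case (a), and any $a_1>3$ in case (b). By Theorem \ref{thm:B}, there is $a_2>a_1$ such that every $a>a_2$ is $(\theta,p)$-realized for every $p\geq2$. Let $\eta$ be given by Theorem \ref{thm:C}, and apply Lemma \ref{lem:family} with the constants $40a_2$ and $\eta/a_2$.

For all large $p$ and all $a\in(a_1,a_2]$, the maps $w\mapsto a\chi_\Lambda(w/a)$ corresponding to $\varepsilon=a^{-2}$ satisfy the hypotheses of Theorem \ref{thm:C}. Let $\Lambda$, $\MA$ and $F$ be given by that theorem. Since $B_a(ax)=aQ_\varepsilon(x)$, Lemma \ref{lem:family}(b) shows that $f^{\circ p}(x)=F(ax)/a$ on $\MA/a$. It also shows that each intermediate image of this annulus lies in a disk avoiding $0$. By Lemma \ref{lem:detect}, $a$ is $(\theta,p)$-realized. Hence $a_0(\theta,p)\leq a_1$ for all large $p$.
\end{proof}

\section{Blaschke products near the critical one}\label{sec:critical}

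In this section $\theta$ is of bounded type and $3<a\leq4$. The constants $c$ and $C$, and those implicit in $\lesssim$ and $\asymp$, do not depend on $a$ and may change from line to line. We write $|S|$ for the diameter of a set $S$.

\subsection{Uniform geometry of the ring}
We use two known facts.
\begin{itemize}
\item The conjugacies between $g_a|_\T$ and the rotation are quasisymmetric, uniformly for $3<a\leq4$. This is Herman's uniform version of the Herman--\'Swi\k{a}tek theorem \cite{Her87} (see also \cite{Zha11}).
\item The Siegel disk $\Delta$ of $e^{2\pi\ii\theta}z+z^2$ is a quasidisk with the critical point on its boundary (see \cite[\S7.2]{BF14}).
\end{itemize}

\begin{lem}\label{lem:Phi}
After a rotation, $\Phi$ extends to a quasiconformal homeomorphism of $\C$ which is symmetric about $\T$ and satisfies $\Phi(c^\pm)=e^{\pm y}$. Its dilatation is bounded independently of $a$.
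\end{lem}

\begin{proof}
We use the Douady--Ghys surgery. Extend the conjugacy on $\T$ quasiconformally to $\D_1$, replace $g$ in $\D_1$ by the conjugated rotation, and straighten. This gives a uniformly quasiconformal map $H$ which conjugates $g$ to $e^{2\pi\ii\theta}z+z^2$ outside $\D_1$. It is conformal on $A\setminus\overline\D_1$, maps $A\cup\D_1$ onto $\Delta$, and sends $c^+$ to the critical point. Compose $H$ with a quasiconformal extension of the linearizing map of $\Delta$, scaled so that the composition preserves $\T$. Then reflect in $\T$.
\end{proof}

Define the \textit{height} of a point by $d(z)=\dist(\Phi(z),\T)$. Put $x_0=\Phi^{-1}(1)$, and for $x\in\T$ put $U(x,\rho)=\Phi^{-1}(\D(\Phi(x),\rho))$. Since $\Phi$ is uniformly quasisymmetric, $U(x,\rho)$ is comparable to a round disk centered at $x$, and
\begin{equation}\label{equ:qs}
(\rho/\rho')^{C}\lesssim|U(x,\rho)|\,/\,|U(x,\rho')|\lesssim(\rho/\rho')^{1/C}\quad\text{for }\rho\leq\rho'.
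\end{equation}
The point of $\T$ nearest to $\Phi(c^+)$ is $\Phi(x_0)$, and the one nearest to $c^+$ is $1$. So quasisymmetry also gives
\[
|x_0-1|\lesssim X\asymp|U(x_0,y)|.
\]
We have $B_a(z)-1=\big((z-1)^3-(a-3)z(z-1)\big)/(1-az)$ and $a-3\asymp X^2$. Therefore, for small $w$,
\begin{equation}\label{equ:cube}
g(1+w)-g(1)=\frac{g(1)}{1-a}\,w^3\Big(1+O\big(|w|+X^2/|w|^2\big)\Big).
\end{equation}

We also need the following pull-back property.

\smallskip\noindent\textbf{(P)} \textit{Let $x\in\T$ and $\rho\leq\frac12$. Suppose that $U(g^{\circ j}(x),\rho)$ contains no point $g^{\circ k}(c^\pm)$ with $1\leq k\leq j$. Let $\varphi$ be the branch of $g^{-j}$ on this set which sends $g^{\circ j}(x)$ to $x$. Then the image of $U(g^{\circ j}(x),\rho/2)$ lies between $U(x,\rho/C)$ and $U(x,C\rho)$, and there $\varphi$ changes heights by a bounded factor.}
\smallskip

Indeed, $\Phi\circ\varphi\circ\Phi^{-1}$ is a uniformly quasiconformal embedding of a disk, so it is uniformly quasisymmetric on the concentric disk of half the radius. It acts on $\T$ as a rotation and sends no other point to $\T$.

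\subsection{Preimages of the critical region}
Let $L_0$ be a large absolute constant, to be fixed in \S\ref{subsec:inflex}.

\begin{defi}
A disk $\D(z,r)$ is \textit{$C$-good} if a branch $\varphi$ of some $g^{-j}$ is univalent on a disk $\D(1,\varrho)$ with $L_0X\leq\varrho\leq1/L_0$, and
\[
|\varphi(1)-z|\leq Cr,\qquad r/C\leq\varrho|\varphi'(1)|\leq Cr.
\]
\end{defi}

\begin{lem}\label{lem:good}
There exist $c,C>0$ with the following property. Let $X\leq r_*\leq1$ and $1\leq n\leq c\min\{1/r_*,\,r_*/X\}^c$. Then every disk $\D(z,r)$ with $|z-1|\leq nr_*$ and $r_*/n\leq r\leq nr_*$ is $C$-good.
\end{lem}

\begin{proof}
Call $\rho$ \textit{admissible} if $Ly\leq\rho\leq1/L$, where $L$ is a large constant. By \eqref{equ:qs}, we then have $X\ll|U(x_0,\rho)|\ll1$.

\smallskip\noindent\textit{Step 1: disks centered on the circle.}
Let $x\in\T$ and let $\rho$ be admissible. Since $\theta$ is of bounded type, some $x'\in\T\cap U(x,\rho/2)$ satisfies $g^{\circ j}(x')=x_0$ with $j\lesssim1/\rho$. Moreover, $|e^{2\pi\ii k\theta}-1|\gtrsim\rho$ for $1\leq k\leq j$. Since $\Phi(g^{\circ k}(c^\pm))=e^{\pm y+2\pi\ii k\theta}$, property (P) applies to $U(x_0,c\rho)$ for a small $c$. The set $U(x_0,c\rho/2)$ contains a disk $\D(1,\varrho)$ of comparable diameter. We obtain a univalent inverse branch
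\[
\varphi:\D(1,\varrho)\to U(x,\rho)\quad\text{with}\quad\varrho|\varphi'(1)|\asymp|U(x,\rho)|.
\]
If $L$ is large, then $L_0X\leq\varrho\leq1/L_0$.

\smallskip\noindent\textit{Step 2: passing the critical region.}
Let $\Omega=\C\setminus(\overline A\cup\{0\})$. It contains no postcritical point, and $g^{-1}(\Omega)\subset\Omega$. So $g$ does not contract the hyperbolic metric of $\Omega$ at points of $g^{-1}(\Omega)$. At points of admissible height, the density of this metric is comparable to $1/\dist(\cdot,\T)$.

Let $z$ have admissible height $d$, and let $x\in\T$ be such that $\Phi(x)$ is the point of $\T$ nearest to $\Phi(z)$. Fix a large constant $L_1\ll L$. Let $j\geq0$ be the first time at which $|\Phi(g^{\circ j}(x))-1|\leq L_1d$. Then $U(g^{\circ j}(x),L_1d/2)$ contains no $g^{\circ k}(c^\pm)$ with $1\leq k\leq j$. Otherwise the time $j-k$ would satisfy the same inequality.

By (P), for large $L_1$, the point $w=g^{\circ j}(z)$ has height $\asymp d$ and lies in $U(x_0,Cd)$. Put $\varrho=|w-1|$. Together with Koebe's theorem, this gives
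\begin{equation}\label{equ:w}
\varrho\asymp\dist(w,\T)\asymp|U(x_0,d)|\asymp|(g^{\circ j})'(z)|\dist(z,\T).
\end{equation}
Put $T(z)=g(w)$ and $T'(z)=(g^{\circ(j+1)})'(z)$. By \eqref{equ:cube},
\begin{equation}\label{equ:T}
T(z)\in U(g(x_0),Cd),\qquad|T'(z)|\dist(z,\T)\asymp\varrho^3\asymp|U(g(x_0),d)|.
\end{equation}

Again by \eqref{equ:cube}, on the same side of $\T$ as $w$ there is a point $w'\in g^{-1}(\T)$ with $|w'-1|=\varrho\asymp\dist(w',\T)$. It lies in $\Omega\setminus g^{-1}(\Omega)$, at bounded hyperbolic distance from $w$. By the Schwarz lemma and compactness, the inclusion $g^{-1}(\Omega)\subset\Omega$ is a definite contraction at $w$. Hence, whenever $T(z)\in\Omega$, the map $T$ expands the hyperbolic metric at $z$ by at least a constant $\lambda>1$.

\smallskip\noindent\textit{Step 3: the general disk.}
Define $\rho_*$ by $|U(x_0,\rho_*)|=r_*$. By \eqref{equ:qs}, $\rho_*\lesssim r_*^{1/C}$ and $\rho_*/y\gtrsim(r_*/X)^{1/C}$. So if the constant $c$ in the statement is small, every number within a factor $(Cn)^C$ of $\rho_*$ is admissible. All the heights and radii below will be of this kind.

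If $r\geq\dist(z,\T)$, apply Step 1 to a set $U(x,\rho)$ of diameter $r$, where $x$ is the point of $\T$ nearest to $z$. Otherwise, put
\[
z_k=T^{\circ k}(z),\qquad d_k=d(z_k),\qquad\ell_k=\frac{|(T^{\circ k})'(z)|\,r}{\dist(z_k,\T)}.
\]
Then $n^{-2}\leq\ell_0<1$, and $d_0$ is within a factor $(Cn)^C$ of $\rho_*$.

Suppose that $d_0,\dots,d_k$ are admissible and $\ell_0,\dots,\ell_k<1$. Step 2 gives $\ell_k\gtrsim\lambda^k\ell_0$, so $k\lesssim1+\log n$. By \eqref{equ:T},
\[
\dist(z_{k+1},\T)\asymp\frac{\ell_k}{\ell_{k+1}}\,|U(g(x_0),d_k)|,\quad\text{so}\quad\frac1C\Big(\frac{\ell_k}{\ell_{k+1}}\Big)^{C}\leq\frac{d_{k+1}}{d_k}\leq C.
\]
Multiply these inequalities over all previous steps. If $\ell_{k+1}<1$, we find that $d_{k+1}$ is within a factor $(Cn)^C$ of $d_0$, so it is admissible. It follows that there is a first index $k$ with $\ell_{k+1}\geq1$ (possibly $\ell_{k+1}=\infty$), and that $d_0,\dots,d_k$ are admissible.

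Let $w$ and $\varrho$ be associated with $z_k$ as in Step 2. Since $\ell_{k+1}\geq1$, we have $\dist(g(w),\T)\lesssim\ell_k\varrho^3$. We claim that, on the same side of $\T$ as $w$, there is a point $w'\in g^{-1}(\T)$ with
\[
|w'-w|\lesssim\ell_k\varrho\quad\text{and}\quad|w'-1|\asymp\dist(w',\T)\asymp\varrho.
\]
If $\ell_k$ is small, this holds because $g$ is univalent on $\D(w,c\varrho)$ with $|g'|\asymp\varrho^2$. Otherwise, take the point $w'$ of Step 2.

For small $c$, the map $g$ sends $W=\D(w',c\ell_k\varrho)$, with bounded distortion, onto a set containing some $U(g(w'),\rho)$ of diameter $\asymp\ell_k\varrho^3$. By \eqref{equ:qs} and \eqref{equ:T}, $\ell_k^Cd_k\lesssim\rho\lesssim d_k$. Since $\ell_k\gtrsim n^{-2}$, the number $\rho$ is admissible. Step 1 now gives an inverse branch from a disk centered at $1$ into $W$, whose image has size comparable to $|W|$.

Finally, $w$ and $W$ lie well inside a simply connected region
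\[
\{\zeta:\varrho/C<|\zeta-1|<C\varrho,\ \dist(\zeta,\T)>\varrho/C\}\subset\Omega,
\]
taken on one side of $\T$. The inverse branch sending $w$ back to $z$ is univalent on this region. By \eqref{equ:w} and Koebe's theorem, its derivative near $w$ and on $W$ is $\asymp r/(\ell_k\varrho)$. So it maps $W$ to a set of size $\asymp r$ at distance $\lesssim r$ from $z$. Composing the two branches shows that $\D(z,r)$ is good.
\end{proof}

\subsection{Inflexibility on a finite range of scales}\label{subsec:inflex}
For a homeomorphism $h$ of $\C$ and a disk $D$ of radius $r$, put
\[
\delta_h(D)=\inf_\alpha\,\sup_D|\alpha\circ h-\id|/r,
\]
where $\alpha$ ranges over all complex affine maps, constants included. Thus $\delta_h\leq1$.

\begin{lem}\label{lem:inflex}
Let $h:\C\to\C$ be $K$-quasiconformal, with Beltrami form $\mu$ satisfying $g^*\mu=\mu$ on $g^{-1}(\D_R)$. Then there exist $C,\epsilon>0$, depending only on $K$ and $\theta$, such that
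\[
\delta_h(\D(1,r))\leq C\big(r^\epsilon+(X/r)^\epsilon\big)\quad\text{for }X\leq r\leq1.
\]
\end{lem}

\begin{proof}
Let $\D(z,r)$ be good, with data $\varphi$, $j$ and $\varrho$. Put $\varrho'=\varrho/M$, where $M$ is so large that, by Koebe's theorem, $\varphi$ is almost affine on $\D(1,2\varrho')$. Now fix $L_0\gg M$. By \eqref{equ:cube}, there is a map $\sigma_0$ on $\D(1+\varrho',\varrho'/2)$ with $g\circ\sigma_0=g$ which is $C^1$-close to the rotation by $2\pi/3$ about $1$.

The map $\sigma=\varphi\circ\sigma_0\circ\varphi^{-1}$ satisfies $g^{\circ(j+1)}\circ\sigma=g^{\circ(j+1)}$. The orbits involved stay in $\D_R$, because they end there and $\overline E$ is forward invariant. So every good disk $\D(z,r)$ has the following property:
\begin{itemize}
\item[$(*)$] There is a univalent map $\sigma$ from a subdisk of $\D(z,Cr)$, of radius at least $r/C$, into $\D(z,Cr)$, such that $|\sigma'-e^{2\pi\ii/3}|\leq\frac14$ and $\sigma^*\mu=\mu$.
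\end{itemize}
Note that a bounded Beltrami form $\mu$ for which $(*)$ holds in \textit{every} disk vanishes. Indeed, $\overline{\sigma'}/\sigma'$ is bounded away from $1$, so $(*)$ fails in small disks around a Lebesgue point at which $\mu\neq0$.

Identify the disk $\D(z,r)$ with the point $(z,r)$ of hyperbolic $3$-space.

\smallskip\noindent\textit{Claim. There exists $N=N(K,\theta)$ such that, if all disks $D'$ within distance $N$ of $D$ are good, then $\delta_h(D)\leq\frac12\sup_{D'}\delta_h(D')$.}
\smallskip

Suppose not, and rescale counterexamples so that $D=\D_1$. We obtain $K$-quasiconformal maps $h_n$ with $\delta_n=\delta_{h_n}(\D_1)>0$. Each fixed disk $D'$ satisfies $(*)$ for $h_n$, and $\delta_{h_n}(D')\leq2\delta_n$, for all large $n$. Denote the corresponding maps by $\sigma_n$. Then $\widehat\sigma_n=h_n\circ\sigma_n\circ h_n^{-1}$ is conformal, and we may assume that $\sigma_n\to\sigma$.

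Suppose first that $\delta_n\not\to0$. After normalization, a subsequence of $h_n$ converges to a non-affine quasiconformal map. This map conjugates each limit $\sigma$ to a conformal map. Its Beltrami form is then non-zero and satisfies $(*)$ in every disk, which is impossible.

Hence $\delta_n\to0$. Normalize $h_n$ so that $\sup_{\D_1}|h_n-\id|=\delta_n$, and put $v_n=(h_n-\id)/\delta_n$. Let $D'$ be a disk of radius $r'$ at distance $s$ from $\D_1$. Compare the best affine approximations along a chain of $O(1+s)$ overlapping disks joining $\D_1$ to $D'$. This shows that, for large $n$, the function $v_n$ is bounded on $D'$ and is within $2r'+o(1)$ of an affine function of slope $O(1+s)$. So the $v_n$ are asymptotically equicontinuous. A subsequence converges locally uniformly to a continuous function $v$, which on each disk of radius $r'$ is within $2r'$ of an affine function.

By convolution with a mollifier, $\overline\partial v$ is a bounded measurable function. If it vanished, Cauchy's estimate on large disks would show that $v$ is affine. Then $\delta_{h_n}(\D_1)=o(\delta_n)$, which is absurd. So $\overline\partial v\neq0$.

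On the other hand, $\widehat\sigma_n(z+\delta_nv_n(z))=\sigma_n(z)+\delta_nv_n(\sigma_n(z))$. Therefore
\[
(\widehat\sigma_n-\sigma_n)/\delta_n\longrightarrow v\circ\sigma-\sigma'v
\]
locally uniformly, and the limit is holomorphic. This says that $\overline\partial v$, as a Beltrami form, is invariant under $\sigma$. So $\overline\partial v$ satisfies $(*)$ in every disk. This contradiction proves the claim.

By Lemma \ref{lem:good}, all disks within distance $s=c\log\min\{1/r,r/X\}-C$ of $\D(1,r)$ are good. If $s>0$, applying the claim $\lfloor s/N\rfloor$ times gives $\delta_h(\D(1,r))\leq2^{-\lfloor s/N\rfloor}$. The lemma follows.
\end{proof}

\begin{cor}\label{cor:ratio}
Let $h$ be as in Lemma \ref{lem:inflex}, and let $X\leq r\leq r'\leq1$. If $S\subset\D(1,r)$ and $S'\subset\D(1,r')$ satisfy $|S|\asymp r$ and $|S'|\asymp r'$, then
\[
\left|\log\frac{|h(S)|}{|S|}-\log\frac{|h(S')|}{|S'|}\right|\lesssim(r')^\epsilon+(X/r)^\epsilon.
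\]
\end{cor}

\begin{proof}
For $S'=\D(1,r)$, the left side is $\lesssim\delta_h(\D(1,r))$. This is clear when $\delta_h(\D(1,r))$ is small, and otherwise it follows from the quasisymmetry of $h$. Apply this to $S$, to $S'$, and to the disks centered at $1$ with dyadic radii between $r$ and $r'$. Then sum the bounds of Lemma \ref{lem:inflex}.
\end{proof}

\subsection{Proof of Proposition \ref{prop:key} in the case $a_*=3$}

\begin{proof}[Proof of \textup{(a)}]
The maps $h$ of \S\ref{sec:persist} satisfy the hypothesis of Lemma \ref{lem:inflex} with $K=\frac{1+k}{1-k}$, and they lie in a compact family. Corollary \ref{cor:ratio}, applied to $S=\{c^+,c^-\}$ and $S'=\D(1,1)$, gives $|\MG_a|\lesssim1$.
\end{proof}

\begin{proof}[Proof of \textup{(b)}]
Fix an integer $m\geq1$. Starting from $a^{(0)}=a$, apply \eqref{equ:real} repeatedly with $K=2$. We obtain parameters $a^{(j)}$ with $y(a^{(j)})=2^jy(a)$, and $2$-quasiconformal conjugacies $h_j$ from $g_{a^{(j)}}$ to $g_{a^{(j+1)}}$.

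Let $a\to3$. By the H\"older continuity of the $h_j$, we have $X(a^{(j)})\to0$, and so $a^{(j)}\to3$, for all $j\leq m$. Moreover, $h_j\to\id$ on $\T$. Indeed, any limit of $h_j$ fixes the critical point $1$ and commutes with the unique map $e^{2\pi\ii t}B_3$ of rotation number $\theta$. That map is minimal on $\T$, since the quasisymmetric conjugacies to the rotation pass to the limit.

Let $J_j$ be the arc $\T\cap U(x_0,2^my(a))$ for the parameter $a^{(j)}$. In the linearizing coordinates, $h_j$ is a radial stretch, so $h_j(J_j)=J_{j+1}$. By \eqref{equ:qs},
\[
X(a^{(j)})/|J_j|\lesssim2^{-(m-j)/C}\quad\text{and}\quad|J_m|\asymp X(a^{(m)}).
\]
Apply Corollary \ref{cor:ratio} to $h_j$, with $S=J_j$ and $S'=\T\cap\D(1,r')$. Let first $a\to3$ and then $r'\to0$. This gives
\[
\limsup_{a\to3}\Big|\log\frac{|J_{j+1}|}{|J_j|}\Big|\lesssim2^{-\epsilon(m-j)/C}.
\]
The sum over $j<m$ is bounded independently of $m$. Hence, for $a$ close to $3$,
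\[
X(a^{(m)})\asymp|J_m|\asymp|J_0|\gtrsim2^{m/C}X(a),
\]
with constants independent of $m$. Choose $m$ large and put $\tau=(2^m-1)/(2^m+1)$. By \eqref{equ:real}, $\MG_a(\tau,0)\geq2$ for all $a$ close to $3$, whereas $\MG_a(0,0)=1$. This proves (b), and completes the proofs of Theorems \ref{thm:C} and \ref{thm:A}.
\end{proof}

\begin{rmk}
The bounded type condition is used only in \S\ref{sec:critical}, and a large period is needed only to make $\chi_\Lambda$ close to the identity. So Theorem \ref{thm:A}(a) extends to any Herman number for which Proposition \ref{prop:key} holds at $a_*=3$. We do not know whether this happens for any number of unbounded type.
\end{rmk}

\end{document}
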